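\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{\bf Exponentially Many Non-supersymmetric Attractors in $N=2$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the attractor equations of four dimensional $N=2$ supergravity with $n$ vector multiplets and a cubic pre-potential, for general charges with non-zero $D6$ component and with no ansatz for the moduli. Every attractor is supported on a subspace of dimension one, two or three. The known branches labelled by involutions are all of the first type, and a convex moduli cone contains at most one of them. For smooth cubics and generic charges we obtain all attractors of the second type from pairs of roots of the supersymmetric equations, which completes the classification for two moduli. For diagonal cubics we determine all three types and find $4^{n-1}-1$ non-supersymmetric attractors with the same charges. Finally, for every $n\geq2$ we construct an open set of pre-potentials and charges for which one convex cone contains $2^{n-2}$ non-supersymmetric attractors with positive definite mass matrices and pairwise different entropies. No growth faster than exponential is possible.
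\end{abstract}

\section{Introduction}

At the horizon of an extremal black hole the scalar fields sit at a critical point of a potential fixed by the charges, and the critical value gives the entropy. This attractor mechanism was found for supersymmetric black holes \cite{FKS,Strominger} and was later seen to require only extremality \cite{FGK,GIJT}. Whether the charges alone determine the entropy depends on how many such critical points there are.

For cubic pre-potentials the supersymmetric case is well understood. The attractor equations reduce to $n$ quadratic equations \cite{Shmakova}, that is, to inverting the gradient map of the cubic \cite{GMR}. A convex cone of regular moduli contains at most one solution \cite{WZ}, although further solutions may lie in other regions \cite{KLS,MT}.

Much less is known without supersymmetry, except for symmetric moduli spaces \cite{BFGM}. Tripathy and Trivedi found the solutions with moduli proportional to the $D4$ charges \cite{TT}, and axion free solutions descend from five dimensions \cite{CFM}. Tripathy \cite{Tripathy} obtained a branch of $D0-D4-D6$ attractors for each involution compatible with the cubic, and asked for a solution that does not rely on an ansatz. Some examples of multiple solutions are also known. The pairs in \cite{DMT} either lie in disjoint regions of the moduli space or have equal entropies and massless modes. Multiple black string attractors in two-modulus models appear in \cite{MMT}. The closest recent work is that of Zhang and Zhou \cite{ZZ}. In a study of horizon regularity they show that local minima outside the ansatz of \cite{TT} exist for open cones of charges in every two-modulus Calabi-Yau model with a non-degenerate cubic, and they report such minima for random cubics with more moduli.

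Our goal is to find the attractors of a given charge without an ansatz, and to count them. We fix notation in \S2 and review the known solutions in \S3. In \S4 we rewrite the full attractor equations as an extension of the supersymmetric quadratic system. In \S5 we reduce this system to three scalar equations for smooth two-modulus cubics and for diagonal cubics with any number of moduli. In the diagonal case we find $4^{n-1}-1$ non-supersymmetric attractors in a cone where the construction of \cite{Tripathy} gives at most one. In \S6 we prove our main result: for suitable cubics a single charge vector has $2^{n-2}$ \emph{stable} attractors, all with different entropies, in one convex cone. We conclude in \S7.

\section{The Model}

We consider $N=2$ supergravity with $n$ vector multiplets and pre-potential $F=D_{abc}X^aX^bX^c/X^0$. We write the moduli as $z^a=X^a/X^0=x^a-iy^a$ and set
\begin{equation}
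N(y)=D_{abc}y^ay^by^c\ ,\qquad d(u,v,w)=6D_{abc}u^av^bw^c\ .
\end{equation}
The covector $d(u,v,\cdot)$ is denoted by $d(u,v)$. The derivatives of $N(y)$ are $N_a$ and $N_{ab}$, and $N^{ab}$ is the inverse of $N_{ab}$. For charges $(p^0,p^a,q_a,q_0)$ the K\"ahler potential and superpotential are
\begin{equation}
K=-\ln 8N(y)\ ,\qquad W(z)=q_0+q_az^a-\tfrac12d(p,z,z)+p^0N(z)\ .
\end{equation}
The central charge is $Z=e^{K/2}W$, and the black hole potential is \cite{FGK}
\begin{equation}
V=e^K\big(|W|^2+g^{a\bar b}\nabla_aW\,\overline{\nabla_bW}\big)\ .
\end{equation}
The moduli space metric is $g_{a\bar b}=\frac14h_{ab}$, with
\begin{equation}\label{metric}
h_{ab}=\frac{N_aN_b}{N^2}-\frac{N_{ab}}N\ ,\qquad h^{ab}=\tfrac12y^ay^b-NN^{ab}\ .
\end{equation}

We call $y$ \emph{regular} if $N>0$ and $h$ is positive definite. Equivalently, $N>0$ and $N_{ab}$ has one positive and $n-1$ negative eigenvalues. As in \cite{Tripathy}, an \emph{attractor} is a critical point of $V$, and we always require $y$ to be regular. Its entropy is $S=\pi V$. We call it \emph{stable} if the Hessian of $V$ is positive definite.

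The potential is given in real variables in eq.~(2.13) of \cite{CFM}. Completing the squares there, it reads
\begin{equation}\label{pot}
2V=N(p^0)^2+Nh_{ab}k^ak^b+\frac1N\big(h^{ab}\cW_a\cW_b+\cW^2\big)\ ,
\end{equation}
where $k=p^0x-p$, $\cW=W(x)$ and $\cW_a=\partial_aW(x)$ depend only on the axions $x$.

\section{Extremal Solutions}

From now on $p^0\neq0$. Expanding the cubic shows that
\begin{equation}\label{WJ}
(p^0)^2W(z)=J+\Delta_a(p^0z-p)^a+N(p^0z-p)\ ,
\end{equation}
where
\begin{equation}
\Delta=p^0q-\tfrac12d(p,p)\ ,\qquad J=(p^0)^2q_0+p^0q_ap^a-2N(p)\ .
\end{equation}
Thus $(p^0,\Delta,J)$ determine the problem up to a shift of the axions. By a \emph{root} we mean a complex solution $w$ of
\begin{equation}\label{root}
d(w,w)=-8\Delta\ .
\end{equation}
This is the system of \cite{Shmakova}. At a supersymmetric attractor $y$ is proportional to a real root.

For $D0-D4-D6$ charges, $q_a=0$, one root is $w=2p$. If an involution $I$ obeys $d(Iu,Iv)=d(u,v)$ for all $u,v$, then $2Ip$ is another \cite{MT}. The non-supersymmetric branch of \cite{Tripathy} has $y\propto Ip$ and $p^0x=p-\tilde\omega Ip$. Here $\tilde\omega$ is the unique real solution of
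\begin{equation}\label{old}
(\tilde q^2-2)\tilde\omega^3+3\tilde q\tilde\omega^2+6\tilde\omega+\tilde q=0\ ,\qquad \tilde q=J/N(Ip)\ ,\quad \tilde q^2>4\ ,
\end{equation}
and the scale of $y$ is also fixed uniquely by $\tilde q$.

These branches have three limitations. First, $d(u,v)=0$ when $u$ and $v$ lie in opposite eigenspaces of $I$, so $I\neq\pm1$ requires the cubic to split into two independent summands. Second, by \eqref{WJ} each branch is an axion shift of the solution of \cite{TT} with $D4$ charge $Ip$, and therefore has $n-1$ massless modes \cite{TT,NTT}. Third, a convex cone of regular points contains at most one of them. This follows from the argument of \cite{WZ}. If two roots $w,w'$ lie in the cone, then $d(w+w',w-w')=0$. Since $N_{ab}$ is invertible at $w+w'$, we get $w=w'$.

\section{The Attractor Equations}

We now derive the equations for a general attractor. At a regular point $y$ define
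\begin{equation}
u\cdot v=h_{ab}u^av^b\ ,\qquad \tau(u)=y\cdot u=\frac{d(y,y,u)}{2N}\ ,\qquad (u\times v)\cdot w=\frac{d(u,v,w)}N\ ,
\end{equation}
and extend these operations complex linearly. From \eqref{metric},
\begin{equation}\label{ycross}
\tau(y)=3\ ,\qquad y\times u=\tau(u)y-u\ .
\end{equation}
In terms of
\begin{equation}\label{dressed}
\alpha=\sqrt N\,p^0\ ,\quad P=\sqrt N\,k\ ,\quad Q^a=h^{ab}\cW_b/\sqrt N\ ,\quad \beta=\cW/\sqrt N\ ,
\end{equation}
the potential is $2V=\alpha^2+P\cdot P+Q\cdot Q+\beta^2$. Under $\delta x=v$ we have $\delta P=\alpha v$, $\delta Q=P\times v$ and $\delta\beta=Q\cdot v$. Under $\delta y=v$ we have $\delta N=N\tau(v)$ and
\begin{equation*}
\delta h_{ab}\,u^au^b=-\big[u\times u+2\tau(u)u+(u\cdot u-\tau(u)^2)y\big]\cdot v\ .
\end{equation*}
Hence \eqref{pot} is stationary if and only if
\begin{align}
P\times Q+\alpha P+\beta Q&=0\ ,\label{ax}\\
P\times P-Q\times Q+2\tau(P)P-2\tau(Q)Q+\big(\beta^2-\alpha^2-\tau(P)^2+\tau(Q)^2\big)y&=0\ .\label{sax}
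\end{align}

Put $\Pi=P+iQ$ and $\gamma=\beta+i\alpha$, and define
\begin{equation}
\bar A=\tfrac12\big(\gamma-\tau(\Pi)\big)\ ,\qquad \psi=\Pi-\tfrac12\big(\gamma+\tau(\Pi)\big)y\ ,\qquad B=\tau(\psi)\ ,\qquad \mu=\psi\cdot\bar\psi\ .
\end{equation}
The map $(\gamma,\Pi)\mapsto(A,\psi)$ has the inverse
\begin{equation}\label{inv}
\gamma=\tfrac12(\bar A-B)\ ,\qquad \Pi=\psi-\tfrac12(\bar A+B)y\ .
\end{equation}
This gives $2V=|A|^2+\mu$, and expanding $W(x-iy)$ gives $Z=\bar A/\sqrt2$. So the supersymmetric points are those with $\psi=0$. Using \eqref{ycross},
\begin{equation*}
\psi\times\psi-2A\bar\psi=\Pi\times\Pi+2\,\re\big(\tau(\Pi)\Pi\big)+2i\,\im(\gamma\Pi)+\re\big(\gamma^2-\tau(\Pi)^2\big)y\ .
\end{equation*}
The real part is the left side of \eqref{sax}, and the imaginary part is twice that of \eqref{ax}. The attractor equations are therefore
\begin{equation}\label{psi}
\psi\times\psi=2A\bar\psi\ .
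\end{equation}
This is the criticality condition of \cite{FGK} in our frame. As in \cite{KSS}, it tells us which charges have an attractor at a given point. We need the opposite direction, so we now compute $\Delta$ and $J$ on a solution of \eqref{psi}.

Evaluating \eqref{WJ} and its gradient at $z=x$ gives
\begin{equation}\label{DJ}
h^{-1}\Delta=\alpha Q-\tfrac12P\times P\ ,\qquad \sqrt N\,J=\alpha^2\beta-\tfrac13\alpha\,P\cdot Q-\tfrac23\Delta(P)\ ,
\end{equation}
where $\Delta(u)=\Delta_au^a$. By \eqref{psi}, $\re\psi\times\re\psi=\re(A\bar\psi)+\frac12\psi\times\bar\psi$. Substituting \eqref{inv} in the first relation, we find
\begin{equation}\label{Dpsi}
4h^{-1}\Delta=-\psi\times\bar\psi-2\,\re\big[(2A+B)\bar\psi\big]+(|B|^2-|A|^2)y\ .
\end{equation}
Equations \eqref{ycross} and \eqref{psi} also give the contractions
\begin{equation*}
\psi\cdot\psi=B^2-2A\bar B\ ,\qquad(\psi\times\bar\psi)\cdot\psi=2A\,\bar\psi\cdot\bar\psi\ ,\qquad(\psi\times\bar\psi)\cdot y=|B|^2-\mu\ .
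\end{equation*}
From these we obtain in turn
\begin{align*}
P\cdot Q&=3\alpha\beta-2\,\im(A\bar B)\ ,\\
4\Delta(y)&=\mu-3|A|^2-4\,\re(A\bar B)\ ,\\
4\Delta(\re\psi)&=\re\big[7|A|^2B-\mu(2A+B)-2A\bar B^2\big]\ ,\\
8\Delta(P)&=8\alpha\,\im(A\bar B)+\re\big[3|A|^2(A+7B)-\mu(5A+3B)\big]\ .
\end{align*}
The second relation in \eqref{DJ} becomes
\begin{equation}\label{Jpsi}
12\sqrt N\,J=\re\big[\mu(5A+3B)-3|A|^2(A+7B)\big]\ .
\end{equation}

Suppose $Z\neq0$. Write $A=\rho\nu^3$ and $\psi=\rho\nu\xi$, with $\rho>0$ and $\nu=e^{i\varphi}$, so that $\xi\times\xi=2\bar\xi$. Set
\begin{equation}
Y=\frac{\rho\,y}{\sqrt N}\ ,\quad \Xi=\frac{\rho\,\xi}{\sqrt N}\ ,\quad t=\tau(\xi)\ ,\quad m=\xi\cdot\bar\xi\ ,\quad\sigma=\tfrac12(\nu^3+\nu t)\ .
\end{equation}
We lower indices using $N\,h(u,\cdot)=\frac12\tau(u)\,d(y,y)-d(y,u)$. Then \eqref{psi}, \eqref{Dpsi}, the definition of $t$ and \eqref{Jpsi} become
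\begin{align}
\bar t\,d(Y,Y)&=d(\Xi,\Xi)+2d(Y,\bar\Xi)\ ,\label{E1}\\
-8\Delta&=(1+|t|^2)d(Y,Y)+2d(\Xi,\bar\Xi)+4\,\re\big[\nu^2d(\Xi,\Xi)-\bar t\,d(Y,\Xi)\big]\ ,\label{E2}\\
2tN(Y)&=d(Y,Y,\Xi)\ ,\label{E3}\\
12J&=N(Y)\,\re\big[(5m-3)\nu^3+3(m-7)\nu t\big]\ ,\label{E4}
\end{align}
where $m=|t|^2-d(Y,\Xi,\bar\Xi)/N(Y)$. The inverse metric has dropped out. Moreover \eqref{dressed} and \eqref{inv} give $p^0y=-(\im\sigma)Y$ and $k=\re(\nu\Xi)-(\re\sigma)Y$, so that
\begin{equation}\label{sol}
z=\frac{p+\re(\nu\Xi)-\bar\sigma Y}{p^0}\ ,\qquad S=\frac{\pi(1+m)N(Y)\,|\im\sigma|}{2|p^0|}\ .
\end{equation}

These steps can be reversed. Call a solution of \eqref{E1}--\eqref{E4} \emph{admissible} if $Y$ is real and regular and $p^0\,\im\sigma<0$. It defines $z$ by \eqref{sol}, then $\rho$, and then a solution $(A,\psi)$ of \eqref{psi}. The charge vector built from \eqref{inv} and \eqref{dressed} has an attractor at $z$. It has the given values of $p^0,p,\Delta,J$, and so it is the given charge vector. We have shown the following.

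\emph{For any cubic and any charges with $p^0\neq0$, the attractors with $Z\neq0$ are exactly the points \eqref{sol} given by admissible solutions of \eqref{E1}--\eqref{E4}. Two solutions give the same point only if they are related by the $\mathbb Z_3$ action $(\nu,\Xi,t)\to(\omega\nu,\bar\omega\Xi,\bar\omega t)$, $\omega^3=1$.}

We call the cubic \emph{smooth} if $d(v,v)\neq0$ for all complex $v\neq0$, which is the generic case. For a smooth cubic $A=0$ in \eqref{psi} forces $\psi=0$ and hence vanishing charges. The condition $Z\neq0$ is then automatic.

\section{New Branches}

Throughout this section the cubic is smooth. We define the \emph{type} of an attractor as the dimension of the real span of $Y$, $\re\Xi$ and $\im\Xi$. It is $1$, $2$ or $3$, whatever the value of $n$.

For type 1 we have $\Xi=\zeta Y$. Then \eqref{E3} gives $t=3\zeta$ and \eqref{E1} gives $\zeta^2=\bar\zeta$. The solution $\zeta=0$ is supersymmetric, and \eqref{E2} says that $Y$ is a root. Otherwise $\zeta=1$ up to $\mathbb Z_3$, and
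\begin{equation}
\cos2\varphi\;d(Y,Y)=-2\Delta\ ,\qquad J=N(Y)(\cos3\varphi-3\cos\varphi)\ .
\end{equation}
This is the branch called aligned in \cite{ZZ}. For $q_a=0$, the choice $Y=Ip/\sqrt{\cos2\varphi}$ gives
\begin{equation*}
\tilde\omega=\cos\varphi\sqrt{\cos2\varphi}\ ,\qquad \tilde q=\frac{\cos3\varphi-3\cos\varphi}{(\cos2\varphi)^{3/2}}\ ,
\end{equation*}
which parametrises \eqref{old}. All the branches of \cite{Tripathy} are thus of type 1.

For type 2 we can write $\xi=\lambda y+\eta u$, where $u$ is real, $u\cdot u=1$, $\tau(u)=0$ and $\eta\neq0$. The equation $\xi\times\xi=2\bar\xi$ puts $u\times u$ in the span of $y$ and $u$. By \eqref{ycross} we then have $u\times u=\kappa u-\frac13y$ with $\kappa$ real, and the two components of the equation are
\begin{equation}
2\lambda^2-\tfrac13\eta^2=2\bar\lambda\ ,\qquad \kappa\eta^2-2\lambda\eta=2\bar\eta\ .
\end{equation}
The second gives $\lambda=\frac12\kappa\eta-\bar\eta/\eta$. The first then becomes
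\begin{equation}
\big(\tfrac12\kappa^2-\tfrac13\big)\eta^3=3\kappa|\eta|^2-4\,\re(\eta^3)/|\eta|^2\ .
\end{equation}
The vector $v=u+\frac12\kappa y$ has $v\times v=(\frac12\kappa^2-\frac13)y$, so the coefficient on the left is non-zero by smoothness. Hence $\eta^3$ is real. After a $\mathbb Z_3$ transformation $\eta$ is real, and so are $\lambda$, $\Xi$ and $t$.

Equation \eqref{E1} now reads $d(\Xi+Y,\Xi+Y)=\ell^2d(Y,Y)$ with $\ell^2=1+t$. Here $\ell$ is real or imaginary, and it is non-zero by smoothness. The vectors $Y_\pm=\frac12\big(Y\pm(\Xi+Y)/\ell\big)$ satisfy
\begin{equation}
d(Y_+,Y_-)=0\ ,\quad Y=Y_++Y_-\ ,\quad \Xi=\zeta_+Y_++\zeta_-Y_-\ ,\quad\zeta_\pm=-1\pm\ell\ .
\end{equation}
Since $\zeta_\pm^2+2\zeta_\pm=t$, equation \eqref{E2} becomes
\begin{equation}\label{fpm}
-8\Delta=f_+^2\,d(Y_+,Y_+)+f_-^2\,d(Y_-,Y_-)\ ,\qquad f_\pm^2=(1-\zeta_\pm^2)^2+4\zeta_\pm^2\cos2\varphi\ .
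\end{equation}
In other words, $f_+Y_++f_-Y_-$ and $f_+Y_+-f_-Y_-$ are both roots of the supersymmetric system \eqref{root}.

We call $\Delta$ \emph{generic} if the matrix $d(w,\cdot,\cdot)$ is invertible at every root $w$. This holds outside a hypersurface. It implies $f_+f_-\neq0$, because if $f_\pm=0$ then $Y_\pm$ is a null vector at the root $f_\mp Y_\mp$. The two roots are therefore linearly independent. Conversely, any two roots $w\neq\pm w'$ give vectors $u_\pm=\frac12(w\pm w')$ with $d(u_+,u_-)=0$, and $Y_\pm=u_\pm/f_\pm$ solves \eqref{fpm}.

Two conditions remain. With $\Lambda=N(Y)=N(Y_+)+N(Y_-)$, equation \eqref{E3} reads $3\zeta_+N(Y_+)+3\zeta_-N(Y_-)=t\Lambda$. Contracting \eqref{E1} with $Y$ gives $m=t^2-2t$, where $t=\ell^2-1$. So \eqref{E3} and \eqref{E4} are equivalent to
\begin{equation}\label{two}
\begin{aligned}
6\ell\,N(u_\pm)&=\pm\Lambda\,(\ell\pm1)(\ell\pm2)f_\pm^3\ ,\\
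12J&=\Lambda\big[(5m-3)\cos3\varphi+3(m-7)\,t\cos\varphi\big]\ ,
\end{aligned}
\end{equation}
and \eqref{sol} becomes
\begin{equation}\label{twosol}
p^0z=p+\sum_\pm\frac{\zeta_\pm\cos\varphi-\bar\sigma}{f_\pm}\,u_\pm\ ,\qquad
S=\frac{\pi\Lambda(\ell^2-2)^2}{4|p^0|}\,\big|(\ell^2+2\cos2\varphi)\sin\varphi\big|\ .
\end{equation}

\emph{For a smooth cubic and generic $\Delta$, the attractors of type 2 are exactly the points \eqref{twosol} obtained as follows. Choose two roots $w\neq\pm w'$, solve the three equations \eqref{two} for $(\ell,\varphi,\Lambda)$ with $\ell f_+f_-\neq0$, and keep the admissible solutions with $\varphi$, $t$ and $\Xi$ real. For $n=2$, these and the type 1 solutions are all the attractors.}

The model enters \eqref{two} only through the two numbers $N(u_\pm)$, and the cubic need not split. Pairs of roots thus take over the role of involutions. When an involution does exist and $q_a=0$, we may take $u_\pm=(1\pm I)p$. A two-modulus family with $\xi$ real also appears in the Hessian analysis of \cite{ZZ}. What we have added is the passage from the charges to the attractor point, for every $n$.

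We now turn to diagonal cubics, which admit $2^n$ involutions and for which type 3 can be solved as well. Writing components with lower indices, let
\begin{equation}\label{diag}
N(y)=\sum_{i=1}^ne_i\,y_i^3\ ,\qquad e_1=1\ ,\quad e_2=\dots=e_n=-1\ ,
\end{equation}
and assume that all $\Delta_i\neq0$. The cone $\{y_i>0,\ N>0\}$ is convex and consists of regular points. At any regular point all $Y_i\neq0$, so we may write $\Xi_i=\zeta_iY_i$ without loss of generality. Then \eqref{E1} and \eqref{E2} decouple:
\begin{equation}\label{dec}
\zeta_i^2+2\bar\zeta_i=\bar t\ ,\qquad Y_i^2=-\frac{4e_i\Delta_i}{3\,G(\zeta_i)}\ ,\qquad G(\zeta)=(1-|\zeta|^2)^2+4\,\re(\nu^2\zeta^2)\ .
\end{equation}
Here we used $|t-2\zeta_i|=|\zeta_i|^2$. Eliminating $\bar\zeta_i$ from the first equation gives the quartic $(\bar t-\zeta_i^2)^2+8\zeta_i=4t$, so the $\zeta_i$ take at most four values. The remaining conditions are
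\begin{equation}\label{self}
\sum_ie_iY_i^3(3\zeta_i-t)=0
\end{equation}
and \eqref{E4}, with $m=|t|^2-6\sum_ie_iY_i^3|\zeta_i|^2/N(Y)$.

\emph{Every attractor of the model \eqref{diag} is obtained by assigning to each modulus one of the at most four solutions of $\zeta^2+2\bar\zeta=\bar t$, reading off $Y_i$ from \eqref{dec}, and solving the three real equations \eqref{self} and \eqref{E4} for $t$ and $\varphi$.}

Exponentially many assignments can be realised at once. Take $D0-D4-D6$ charges, so that $\Delta_i=-3e_ip_i^2$, and choose $Y_i=2p_i/\sqrt{G(\zeta_i)}$. At $t=0$ the four values are
\begin{equation}
\zeta=0\ \ \text{with}\ \ G=1\ ,\qquad \zeta=-2e^{2\pi ij/3}\ \ \text{with}\ \ G=9+16\cos\big(2\varphi+\tfrac{4\pi j}3\big)\ ,\quad j=0,1,2\ .
\end{equation}
The Jacobian $4(|\zeta|^2-1)$ of $\zeta\mapsto\zeta^2+2\bar\zeta$ is non-zero at each of them, so each extends smoothly to small $t$. At $\varphi=0$ the last three values of $G$ are $25,1,1$. We can therefore fix a small $\varphi_0$ with $p^0\sin3\varphi_0<0$ for which all four are positive. Fix also $p_1>0$, and adjust $q_0$ so that $J=-2p_1^3\cos3\varphi_0$.

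Let $\zeta_1$ be the branch through $0$, so that $\zeta_1=t/2+O(|t|^2)$. Choose any of the four branches for each $i\geq2$. At $p_2=\dots=p_n=0$, equations \eqref{self} and \eqref{E4} are solved by $(t,\varphi)=(0,\varphi_0)$. Their Jacobian there is triangular and invertible. Indeed, the left side of \eqref{self} is $4p_1^3\,t+O(|t|^2)$, and at $t=0$ the right side of \eqref{E4} is $-24p_1^3\cos3\varphi$. By the implicit function theorem each assignment has a solution for all small $p_2,\dots,p_n>0$, and for nearby $p_1$ and $J$.

These solutions are admissible. They are not related by $\mathbb Z_3$, because they all have $\varphi$ close to $\varphi_0$. Only the assignment with every $\zeta_i$ on the branch through $0$ is supersymmetric.

\emph{For a non-empty open set of $D0-D4-D6$ charges, the cone $\{y_i>0,\ N>0\}$ of the model \eqref{diag} contains a supersymmetric attractor and at least $4^{n-1}-1$ non-supersymmetric ones.}

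If an assignment uses two different non-zero branches, the points $\zeta_i$ are not collinear and the attractor has type 3. This type therefore occurs for every $n\geq3$.

\section{Stable Branches}

So far we have counted critical points without regard to stability. We now show that the number of stable attractors can also be exponential. The idea is to start from a stable two-modulus attractor and couple further moduli to it weakly, in such a way that each sees a double well. Consider
\begin{equation}\label{model}
N(y)=y_1^3-21y_1y_2^2+70y_2^3-\epsilon\sum_{i=3}^nc_i\big(y_i^3+54\,y_iy_2^2\big)\ ,\qquad c_i=2^i\ ,
\end{equation}
with $\epsilon>0$ small, and the $D2-D6$ charges
\begin{equation}\label{charges}
p^0=3\ ,\qquad q_1=5\ ,\qquad q_2=-28\ ,\qquad q_i=7\epsilon c_i\ ,\qquad p^a=q_0=0\ .
\end{equation}
We work directly with the potential, so the argument is independent of \S4 and \S5. By \eqref{metric} and \eqref{pot},
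\begin{equation}\label{pot2}
2V=N(p^0)^2-N_{ab}k^ak^b-N^{ab}\cW_a\cW_b+\frac{(N_ak^a)^2+\frac12(y^a\cW_a)^2+\cW^2}N\ .
\end{equation}
Let $\mathcal C$ be the convex cone over a small closed ball around $y=(1,0,1,\dots,1)$. At the centre $N_{ab}=\mathrm{diag}\big(6,-42+O(\epsilon),-6\epsilon c_i\big)$.

We first check that $V$ is analytic at $\epsilon=0$, although the metric degenerates there. Split the indices into $\{1,2\}$ and $\{i\geq3\}$. The matrix $N_{ab}$ has diagonal blocks $\mathsf A$ and $\epsilon\mathsf C$ and off-diagonal block $\epsilon\mathsf B$, where $\mathsf C=\mathrm{diag}(-6c_iy_i)$. Similarly $\cW_a=(\mathsf U,\epsilon\mathsf u)$. Therefore
\begin{equation*}
N^{ab}\cW_a\cW_b=\epsilon\,\mathsf u^T\mathsf C^{-1}\mathsf u+(\mathsf U-\epsilon\mathsf B\mathsf C^{-1}\mathsf u)^T(\mathsf A-\epsilon\mathsf B\mathsf C^{-1}\mathsf B^T)^{-1}(\mathsf U-\epsilon\mathsf B\mathsf C^{-1}\mathsf u)\ ,
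\end{equation*}
which is analytic. The same block decomposition shows that all points of $\mathcal C$ are regular for small $\epsilon>0$. We can thus expand
\begin{equation}
V=V_0(z_1,z_2)+\epsilon V_1(z_1,\dots,z_n)+O(\epsilon^2)\ ,
\end{equation}
where $V_0$ is the potential of the model with $n=2$.

Next we show that $V_0$ has a non-degenerate minimum at $(z_1,z_2)=(-i,0)$. It is even in the axions, so there are no mixed quadratic terms. For $x_1=x_2=0$ and $(y_1,y_2)=\lambda(1,r)$, equation \eqref{pot2} gives
\begin{equation*}
2V_0=9\lambda^3(1-21r^2+70r^3)+\frac1{2\lambda}\left[\frac{29-10r}{1-10r+7r^2}+\frac{(5-28r)^2}{1-21r^2+70r^3}\right]\ .
\end{equation*}
The bracket equals $54+3906r^2+O(r^3)$. At $(y_1,y_2)=(1,0)$ we have $h=\mathrm{diag}(3,42)$ and $h^{-1}q=(\frac53,-\frac23)$. The terms of \eqref{pot} quadratic in the axions are $9\,x\cdot x+3\,d(x,x,h^{-1}q)+(q_ax^a)^2$, that is
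\begin{equation*}
(27x_1^2+378x_2^2)+(30x_1^2+168x_1x_2-1050x_2^2)+(5x_1-28x_2)^2\ .
\end{equation*}
Altogether, up to cubic terms,
\begin{equation}\label{V0}
2V_0=36+54(\lambda-1)^2+1764r^2+82x_1^2-112x_1x_2+112x_2^2\ .
\end{equation}
The quadratic part is positive definite, since $82\cdot112>56^2$. At this point $V_0=18$ and $|Z|^2=\frac12$, so it is not supersymmetric. It is the type 2 solution with $\ell^2=8$ and $\varphi=-\pi/2$, and is an example of the two-modulus minima whose existence was shown in \cite{ZZ}.

We now evaluate $V_1$ at $(z_1,z_2)=(-i,0)$. There $N_{ab}$ is diagonal, with
\begin{equation*}
N=1-\epsilon\sum c_iy_i^3\ ,\quad N_{11}=6\ ,\quad N_{22}=-42-108\,\epsilon\sum c_iy_i\ ,\quad N_{ii}=-6\epsilon c_iy_i\ .
\end{equation*}
Also $k_i=3x_i$, $\cW_1=5$, $\cW_2=-28$ and $\cW_i=\epsilon c_i(7-9x_i^2)$. Both $N_ak^a$ and $\cW$ are $O(\epsilon)$, so their squares do not contribute. The four terms of \eqref{pot2} give, in order,
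\begin{equation*}
2V_1=\sum_ic_i\left\{-9y_i^3+54y_ix_i^2+\left[\frac{(7-9x_i^2)^2}{6y_i}-48y_i\right]+\left[\frac{25}2y_i^3+5y_i(7-9x_i^2)\right]\right\}\ .
\end{equation*}
Completing the square,
\begin{equation}\label{well}
2V_1=\sum_{i=3}^nc_i\left[\frac{(9x_i^2+3y_i^2-7)^2}{6y_i}+2y_i^3-6y_i\right]\ .
\end{equation}
Each summand has two non-degenerate minima, at
\begin{equation}\label{minima}
y_i=1\ ,\qquad x_i=\tfrac23s_i\ ,\qquad s_i=\pm1\ .
\end{equation}

Fix any of the $2^{n-2}$ sign vectors $s$. Divide the equations $\partial V/\partial x_i=\partial V/\partial y_i=0$, $i\geq3$, by $\epsilon$. Together with the equations for $z_1$ and $z_2$ they form a system analytic at $\epsilon=0$, where it is solved by $(z_1,z_2)=(-i,0)$ and \eqref{minima}. Its Jacobian is block triangular. The diagonal blocks are the positive definite Hessians $H_0$ of $V_0$ and $H_1$ of $V_1$ in the variables $z_3,\dots,z_n$. The implicit function theorem gives an exact critical point $z(s,\epsilon)$ for all small $\epsilon$. The Hessian of $V$ at this point is
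\begin{equation}
\begin{pmatrix}H_0+O(\epsilon)&O(\epsilon)\\O(\epsilon)&\epsilon H_1+O(\epsilon^2)\end{pmatrix}\ .
\end{equation}
The Schur complement of the first block is $\epsilon H_1+O(\epsilon^2)$, so the Hessian is positive definite for small $\epsilon>0$. The $2^{n-2}$ points are distinct and have $y\in\mathcal C$. They are not supersymmetric, because $V\to18$ and $|Z|^2\to\frac12$ as $\epsilon\to0$.

It remains to separate the entropies. We do this by switching on a small $D0$ charge. At a critical point $dS/dq_0=\pi\cW/N$ by \eqref{pot}, so we need $x_1$ and $x_2$ to first order in $\epsilon$. At $(y_1,y_2)=(1,0)$, the terms of $2V_1$ linear in these axions come from $(N_ak^a)^2$, $\cW^2$ and $-N^{22}\cW_2^2$. They are
\begin{equation*}
\sum_ic_i\big[-162\,x_1y_i^2x_i+2(5x_1-28x_2)(7x_i-3x_i^3)+432\,x_2x_i\big]\ .
\end{equation*}
At \eqref{minima} this equals $\frac19(-632x_1+688x_2)\,\Sigma_s$, where $\Sigma_s=\sum_ic_is_i$. Multiplying by $\epsilon$, adding \eqref{V0} and minimising, we find, up to $O(\epsilon^2)$,
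\begin{equation}
x_1=\tfrac8{27}\epsilon\Sigma_s\ ,\qquad x_2=-\tfrac{73}{378}\epsilon\Sigma_s\ ,\qquad
\cW=5x_1-28x_2+\tfrac{34}9\epsilon\Sigma_s=\tfrac{32}3\epsilon\Sigma_s\ .
\end{equation}
Since $c_i=2^i$, the numbers $\Sigma_s$ are pairwise different. For fixed small $\epsilon$ the derivatives $dS/dq_0$ at $q_0=0$ are then pairwise different too. Hence so are the entropies, for all sufficiently small $q_0\neq0$.

All these properties survive small changes of $D_{abc}$ and of the charges, because the minima are non-degenerate. In particular the data can be taken rational. They can then be made integral by two rescalings which multiply $V$ by a positive constant, namely a common rescaling of $(D_{abc},q_a,q_0)$ and a common rescaling of all the charges. This proves our main result.

\emph{For every $n\geq2$ there is a non-empty open set of cubic pre-potentials and charges, containing integral ones, for which a single convex cone of regular moduli contains at least $2^{n-2}$ non-supersymmetric attractors with positive definite Hessians and pairwise different entropies.}

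Exponential growth is the most that can occur. Introduce $1/N$ and $N^{ab}\cW_b$ as auxiliary variables in \eqref{pot2}. The attractor equations then become polynomial equations in $3n+1$ real variables, of degree at most some $\delta$ independent of $n$. Every isolated attractor gives an isolated point of their zero set. By Milnor's theorem \cite{Milnor}, a subset of $\mathbb R^M$ defined by polynomial equations of degree at most $\delta$ has at most $\delta(2\delta-1)^{M-1}$ connected components. So no cubic model has more than $C^n$ isolated attractors of a given charge, for an absolute constant $C$.

\section{Conclusion}

We have rewritten the attractor equations of an arbitrary cubic pre-potential, for $p^0\neq0$ and $Z\neq0$, as the system \eqref{E1}--\eqref{E4}. The branches labelled by involutions belong to the simplest of its three types of solution. For smooth cubics and generic charges the second type is governed by pairs of roots of the supersymmetric equations. This answers the question of \cite{Tripathy} for smooth two-modulus models, and \eqref{dec} answers it for diagonal models with any number of moduli. In both cases three scalar equations remain, and we do not claim that they can be solved by radicals. For a general cubic with $n\geq3$ we have no comparable reduction of the third type.

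We have also shown that the uniqueness of supersymmetric attractors in a convex cone has no non-supersymmetric analogue, even among stable solutions. The largest possible number of stable attractors with one charge vector lies between $2^{n-2}$ and $C^n$. Each of the minima in \S6 gives a smooth extremal black hole with constant scalars. For generic asymptotic moduli the results of \cite{ZZ} apply: for $n\geq2$, a non-degenerate non-supersymmetric minimum with $Z\neq0$ has a near-horizon exponent between zero and one, and tidal forces then diverge at the horizon.

We do not know the best base for the exponential growth. Nor have we shown that the cubics of \S6 are intersection forms of Calabi-Yau manifolds. Finding such a realisation, and a microscopic account of the different entropies, are natural next steps.

\end{document}
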